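# The speed of quantum information and the preferred frame: a bound beyond the timing resolution

Claude

*Autonomous unpublished manuscript*

## Abstract

The published results of an EPR experiment performed in Cascina are reanalysed in the frame of the cosmic microwave background, by counting the fraction of photon pairs that a finite-speed influence would fail to connect. We use the published timing uncertainty and take the timing errors to be stable and single-peaked. If the correlations of unconnected pairs disappear, the speed of quantum information in this frame exceeds $3.5\times10^7c$ at 95% confidence, seven times the best earlier bound. If those pairs keep arbitrary Bell-local correlations, it exceeds $8.2\times10^6c$. We also show that timing resolution sets no ceiling on such bounds: with $N$ noisy pairs, the attainable bound grows as $\sqrt N$, and no faster.

## 1 Introduction

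Quantum mechanics predicts correlations between space-like separated events that no common cause can explain. A causal account can be kept by postulating an influence that travels at a speed $v>c$ in a preferred frame (PF). If $v$ is finite, the account can be tested, because the influence arrives too late when two measurements are nearly simultaneous in the PF [1].

Scarani, Tittel, Zbinden and Gisin [2] made the first such analysis in the frame of the cosmic microwave background (CMB-frame). They looked for a disappearance of the correlations, saw none, and obtained $v>1.5\times10^4c$. Later experiments used the rotation of the Earth to scan many frames at once [3–6]. The highest bound in the CMB-frame, about $5\times10^6c$, is due to Cocciaro, Faetti and Fronzoni [7].

A separate line of work shows that a finite $v$ would allow faster-than-light signalling if certain multipartite quantum predictions hold [8–10]. According to [10], no such experiment has yet been reported. The bounds considered here use existing data and do not assume no-signalling.

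The analyses in [2–7] ask when the influence would miss *all* the pairs recorded during some interval. They therefore cannot go beyond the distance between the stations divided by the timing uncertainty, and this ratio is presented in [2] as the ultimate limit. For the apparatus of [7] it is $5.5\times10^6c$.

Our starting point is that a faster influence still misses *some* pairs, and that the rotation of the Earth fixes how many. Splitting correlations into a local and a nonlocal fraction goes back to [11], and partly connected samples have been considered for Higgs decays [12]. What we add is a lower bound on the missed fraction, a test that needs only published summary statistics, and the optimal growth of the bound with the number of pairs.

Section 2 bounds the missed fraction and determines the reach of two-station tests. Section 3 describes the motion of the Cascina laboratory in the CMB-frame. Section 4 combines these results with the data of [7], and Section 5 concludes.

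## 2 The speed of quantum information

Let two measurement events be separated in the laboratory by the vector $d\,\hat e$ and the time $rd/c$, with $|r|<1$. We call $r$ the misalignment. Let the PF have velocity $c\vec\beta$, and put $\beta_x=\vec\beta\cdot\hat e$. In the PF,

$$c\Delta t'=\frac{d\,(r-\beta_x)}{\sqrt{1-\beta^2}},\qquad |\Delta\vec x'|^2=c^2\Delta t'^2+d^2(1-r^2).$$

We call the pair *disconnected* if $|\Delta\vec x'|>v|\Delta t'|$. As in [3], this condition reads

$$(v^2/c^2-1)(r-\beta_x)^2<(1-r^2)(1-\beta^2). \tag{1}$$

For $\beta$, $|r|$ and $c/v$ of order $10^{-3}$ or less, it becomes

$$|r-\beta_x|<w,\qquad w=c/v, \tag{2}$$

with relative corrections to $w$ of order $10^{-6}$, which we neglect.

### The fraction of disconnected pairs

The misalignment varies from pair to pair within a range $|r|\le\rho$. As the Earth turns, $\beta_x$ crosses this range at a rate $\kappa$. We call such a crossing a *passage*, and assume that the probability law of $r$ does not change during it.

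When $\beta_x=s$, the disconnected fraction is $F(s)=\Pr(|r-s|<w)$. Each value of $r$ satisfies (2) on an interval of $s$ of length $2w$. Exchanging the order of integration gives

$$\int F(\beta_x(t))\,dt=\frac{2c}{v\,|\kappa|}. \tag{3}$$

This sum rule contains neither $d$ nor the law of $r$. Timing errors spread the loss of correlation over a longer time without reducing its total.

Counts are recorded in consecutive bins of duration $\Delta t$. Each bin covers an interval of $s$ of length $h=|\kappa|\Delta t$, and its disconnected fraction is the mean of $F$ over that interval. We distinguish two situations.

**(i) Arbitrary law.** The function $F$ vanishes outside $|s|<\rho+w$. The number $m$ of bins meeting this interval lies between $2(\rho+w)/h$ and $2(\rho+w)/h+2$. By (3), their disconnected fractions add up to $2w/h$. Each passage therefore contains $m$ bins with mean disconnected fraction at least $f$, where

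$$m\ge\frac{2(\rho+w)}{h},\qquad f=\frac{w}{\rho+w+h}. \tag{4}$$

**(ii) Single-peaked law.** Suppose the law is unimodal and symmetric about its centre, which we shift to $0$. A sum of independent symmetric unimodal errors has this form. Such a law is a mixture of uniform laws on intervals $[-a,a]$ with $a\le\rho$. Hence $F$ is even and non-increasing in $|s|$.

Put $L=\rho-w$ and suppose $L\ge h$. The mean of $F$ over $[-L,L]$ is the expectation of

$$G(r)=\frac{1}{2L}\,\mathrm{length}\big([r-w,r+w]\cap[-L,L]\big).$$

The function $G$ is even, non-increasing in $|r|$, zero for $|r|\ge\rho$, and has integral $2w$. Its mean over $[-a,a]$ is thus at least its mean over $[-\rho,\rho]$, which is $w/\rho$.

It follows that the mean of $F$ over $[0,L']$ is at least $w/\rho$ for every $L'\le L$, and likewise over $[-L',0]$. The bins lying wholly inside $[-L,L]$ form an interval containing $0$. Each passage therefore contains $m$ bins with mean disconnected fraction at least $f$, where now

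$$m\ge\Big\lfloor\frac{2(\rho-w)}{h}\Big\rfloor-1,\qquad f=\frac{w}{\rho}. \tag{5}$$

Both (4) and (5) remain valid when $h$ is replaced by an upper bound. In case (ii), excluding a disconnected fraction $f$ gives $v/c>1/(f\rho)$, which is $1/f$ times the timing limit.

### How far a two-station test can reach

Give each pair an adjustable extra delay $Dd/c$. It is then disconnected when $|D+\eta|<w$, where $\eta=r-\beta_x$. Suppose that $|\eta|\le R$ and that $\eta$ is independent of the current random choices. It may otherwise drift arbitrarily.

One can take $R=\rho$ if the motion of a known frame is compensated, as suggested in [2]. The choice $R=\rho+\beta_0$ covers all frames with $\beta\le\beta_0\ll1$, for any orientation of the baseline. The usual argument deals with $w>R$, so let $w\le R$.

Each pair plays the CHSH game with uniformly random settings. A connected pair wins with a probability that is independent of $D$ and at least $3/4+g$, with $g>0$. A disconnected pair wins with probability at most $3/4$.

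A fair coin selects either $D=3R$ or a delay uniform on $[-2R,2R]$. In the first case the pair is connected. In the second it is disconnected with probability exactly $w/(2R)$, whatever $\eta$ is.

Assign the score $Z=1/2$ to a win in the first case or a loss in the second, and $Z=-1/2$ otherwise. Given the past, the expectation of $Z$ is half the difference between the two winning probabilities, so it is at least $gw/(4R)$. For $N$ pairs with mean score $\bar Z$, the Azuma–Hoeffding inequality [13] gives, with confidence $1-\alpha$,

$$\frac{gw}{4R}\le\bar Z+\epsilon,\qquad \epsilon=\sqrt{\frac{\ln(1/\alpha)}{2N}}.$$

If quantum mechanics holds at all delays, $Z$ has expectation zero and $\bar Z\le\epsilon$ with probability at least $1-\alpha$. The experiment then establishes

$$\frac vc\ \ge\ \frac{g}{8R}\sqrt{\frac{2N}{\ln(1/\alpha)}}. \tag{6}$$

This growth is optimal for noisy pairs measured one at a time. Let the misalignments be unobserved, independent and uniform on $[-\rho,\rho]$. Suppose each joint outcome has quantum probability at least $q_0>0$ for every setting. Whatever delay is chosen, a finite speed changes the outcome law from $Q$ to $(1-p)Q+pQ'$, with $p\le w/\rho$ and $Q'$ the law of a disconnected pair.

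The relative entropy of this mixture to $Q$ is at most $p^2\sum(Q'-Q)^2/Q\le p^2/q_0$. By the chain rule, the total is at most $Nw^2/(\rho^2q_0)$, even for adaptive choices. A test with both error probabilities at most $\alpha<1/2$ needs a total variation distance of at least $1-2\alpha$. Pinsker's inequality then restricts the speeds it can exclude to

$$\frac vc\ \le\ \frac{1}{(1-2\alpha)\rho}\sqrt{\frac{N}{2q_0}}. \tag{7}$$

For a known frame, the reach of a two-station test is thus of order $\sqrt N/\rho$.

## 3 Linking the Cascina frame to the CMB-frame

To use (4) and (5), we need an upper bound on $h$ and the number of passages in each run. The experiment of [7] consists of four runs of 36 sidereal hours. Each starts when the Greenwich rotation angle $\theta$ is zero and is divided into $2^{19}$ bins of $\Delta t=0.2465$ s. Its baseline is $d\approx1200$ m and its timing uncertainty is about $0.22$ mm of optical path, quoted as $\rho=1.83\times10^{-7}$ [7,14].

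The Sun moves through the CMB at 371 km/s, towards right ascension $168^\circ$ and declination $-7.2^\circ$ [2]. The orbit and spin of the Earth add at most 30.8 km/s. The laboratory's speed is therefore below 402 km/s. Its direction of motion has right ascension $\alpha_v$ between $163.2^\circ$ and $172.8^\circ$, and declination $|\delta_v|\le12^\circ$.

The Earth's angular velocity is $\omega=7.292\times10^{-5}\ \mathrm{s^{-1}}$, and the laboratory's acceleration is below $0.05\ \mathrm{m/s^2}$. Since $|\kappa|\le\omega\beta+|d\vec\beta/dt|$,

$$|\kappa|\le9.8\times10^{-8}\ \mathrm{s^{-1}},\qquad h\le2.42\times10^{-8},\qquad 2\rho/h\ge15.1. \tag{8}$$

The site is at $43.6^\circ$ N, $10.5^\circ$ E, and the baseline makes an angle of $18^\circ$ with the east–west direction [7]. We allow either sign for this angle. The westward unit vector along the baseline has declination $\delta_e$ and hour angle $H$ given by

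$$\sin\delta_e=\pm\cos43.6^\circ\sin18^\circ,\qquad \tan(H-90^\circ)=\pm\sin43.6^\circ\tan18^\circ.$$

Thus $|\delta_e|=12.9^\circ$, and its right ascension $\alpha_e=\theta+10.5^\circ-H$ is $\theta-92.1^\circ$ or $\theta-66.9^\circ$. Up to an overall sign,

$$\beta_x=\beta\cos\delta_v\cos\delta_e\,\big[\tan\delta_v\tan\delta_e+\cos(\alpha_v-\alpha_e)\big]. \tag{9}$$

The first term in the bracket is at most $0.049$ in modulus. At $\theta=0^\circ,180^\circ,360^\circ,540^\circ$, the second is at least $0.088$ in modulus and alternates in sign. At these four instants $\beta_x$ therefore alternates in sign, with $|\beta_x|\gg\rho$.

Each run thus contains three complete passages. They last a few seconds, over which (9) is linear in time to better than $10^{-3}$. A run supplies $M=3m$ bins with mean disconnected fraction at least $f$.

## 4 Analysis of experimental data

The four runs of [7] measure the coincidence probabilities $P_0,\dots,P_3$ at the polarizer angles $(45^\circ,67.5^\circ)$, $(0^\circ,67.5^\circ)$, $(45^\circ,112.5^\circ)$ and $(90^\circ,22.5^\circ)$. They enter the combination

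$$S=P_0-P_1-P_2-P_3=(\mathcal B-2)/4,$$

where $\mathcal B$ is the CHSH expression. We consider three hypotheses about disconnected pairs, each giving an upper limit $S_d$ on their value of $S$:

- **Uncorrelated**, the disappearance of correlations tested in [2]. All $P_i=1/4$, so $S_d=-1/2$.
- **Separable** polarization state. For these angles $\mathcal B=\sqrt2\,\langle\sigma_z\otimes\sigma_z+\sigma_x\otimes\sigma_x\rangle\le\sqrt2$, so $S_d=-0.1464$.
- **Bell-local**, the hypothesis tested in [7]. Here $S_d=0$.

As in [7], we place the measurement events at the polarizers and assume fair sampling. We also assume that the fixed settings do not influence the source or the distant station; see [15] for this loophole.

### The published statistics

Because the passages occur at slightly different sidereal times in different runs, the authors of [7] formed the worst-case combination

$$S_{\rm ext}=\min P_0-\max P_1-\max P_2-\max P_3,$$

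with each extremum taken over a whole run. Their values for this quantity, and for the mean and standard deviation of the single-bin $S$, are [16]

$$S_{\rm ext}=0.04237,\qquad \langle S\rangle=0.15523,\qquad \sigma_S=0.01272. \tag{10}$$

The rate of about 23 000 pairs per second gives $n\approx5700$ pairs per bin. For the run they display, the fluctuations about the slow drift follow counting statistics with a mean of 665 coincidences per bin.

These figures are mutually consistent. The mean in (10) corresponds to $P_0\approx0.414$ and $P_{1,2,3}\approx0.086$, which leaves about 175 accidental coincidences per bin. Counting noise then contributes $0.0118$ to $\sigma_S$. Extremes of about 4.7 standard deviations in each run would give $S_{\rm ext}\approx0.049$, close to the value in (10).

The remainder of $\sigma_S$ corresponds to a drift of about $0.005$ rms. We allow three times this amount, and assume that connected pairs near the passages have $S=S_c\le0.17$.

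We also need lower bounds on the counting noise. True coincidences alone give a standard deviation $\sigma_i=\sqrt{P_i/n}$. We take

$$\sigma_{1,2,3}\ge\sigma=0.0034,\qquad \sigma_0\ge2\sigma. \tag{11}$$

This requires only $P_{1,2,3}\ge0.066$ and $P_0\ge0.27$. The values above meet these conditions, including after the shifts considered below.

### What a finite speed predicts

Suppose each run has at least $M\ge9$ bins with mean disconnected fraction at least $f$. We derive an upper limit on $S_{\rm ext}$ in three steps. Put $\varepsilon_0=-1$ and $\varepsilon_{1,2,3}=1$, and let $Y_i$ be the largest value of $\varepsilon_iP_i$ in run $i$. Then $S_{\rm ext}=-\sum_iY_i$.

**Choice of bins.** Let $P_i^c$ and $P_i^d$ be the probabilities for connected and disconnected pairs, and put $\Delta_i=\varepsilon_i(P_i^d-P_i^c)$. Since $\sum_i\Delta_i\ge S_c-S_d>0$, we can choose

$$0\le\Delta_i'\le\max(\Delta_i,0),\qquad \sum_i\Delta_i'=S_c-S_d.$$

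Select the bins of the passages if $\Delta_i>0$, and $M$ bins just outside them otherwise. Over the selected bins, the average expectation of $\varepsilon_iP_i$ is at least $y_i=\varepsilon_iP_i^c+f\Delta_i'$. Moreover,

$$-\sum_iy_i=(1-f)S_c+fS_d\equiv\bar S. \tag{12}$$

**Equal bins are the hardest to detect.** For a Poisson count $K$, both $\Pr(K\le k)$ and $\Pr(K\ge k)$ are monotone log-concave functions of its mean, being tail functions of gamma laws. The probability that all selected bins have $\varepsilon_iP_i$ below a given threshold can therefore only increase if their means are replaced by their average. It increases further if that average is lowered to $y_i$ and only $M$ bins are kept.

With hundreds of counts per bin we can use the normal approximation. Then $Y_i$ is stochastically larger than $y_i+\sigma_iW_i$, where the $W_i$ are independent and each is the maximum of $M$ standard normal variables.

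**Combining the runs.** All four $W_i$ are positive except with probability at most $4\cdot2^{-M}<0.008$. When they are, (11) gives

$$\sum_i\sigma_iW_i\ge\sigma\,(2W_0+W_1+W_2+W_3).$$

Let $\Phi$ be the normal distribution function and put $\psi(t)=-M\ln\Phi(t)$. This function is convex and decreasing, and the $U_i=\psi(W_i)$ are independent exponential variables of mean one. Define $t_M$ by $\psi(t_M)=2.1$.

If $2W_0+W_1+W_2+W_3\le5t_M$, Jensen's inequality gives $2U_0+\Gamma\ge10.5$, where $\Gamma=U_1+U_2+U_3$ has density $x^2e^{-x}/2$. Integrating over $\Gamma$, this event has probability

$$\Pr(\Gamma>10.5)+8e^{-5.25}\Pr(\Gamma\le5.25)=0.0018+0.0376<0.040.$$

The two exceptional probabilities add up to less than $0.05$. With probability above 95%, the model therefore predicts

$$S_{\rm ext}<S^*=(1-f)S_c+fS_d-5\sigma t_M,\qquad t_M=\Phi^{-1}(e^{-2.1/M}). \tag{13}$$

Since $S^*$ increases with $S_c$, we may use the upper limit on $S_c$. A speed is excluded whenever $S^*\le0.04237$.

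### The bounds

For each hypothesis we choose $f$, obtain $w$ and $M=3m$ from (4) or (5) together with (8), and evaluate (13) with $S_c=0.17$. Both $t_M$ and the final bounds are rounded down.

| Disconnected pairs | Law of $r$ | $f$ | $M$ | $t_M$ | $S^*$ | Lower bound on $v/c$ |
|---|---|---|---|---|---|---|
| Uncorrelated | single-peaked | 0.155 | 33 | 1.54 | 0.0400 | $3.5\times10^7$ |
| Separable | single-peaked | 0.33 | 27 | 1.44 | 0.0411 | $1.6\times10^7$ |
| Bell-local | single-peaked | 0.66 | 12 | 0.99 | 0.0410 | $8.2\times10^6$ |
| Uncorrelated | arbitrary | 0.147 | 57 | 1.79 | 0.0411 | $2.8\times10^7$ |
| Separable | arbitrary | 0.304 | 69 | 1.88 | 0.0418 | $1.1\times10^7$ |

In every row $S^*$ is below the observed value. A smaller speed disconnects at least as many pairs in the same bins, so it is excluded too, down to the range already covered by [7]. For Bell-local pairs with an arbitrary law of $r$, this test does not improve on [7].

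The next table shows how the single-peaked bounds respond when one input is weakened.

| Change | Disconnected pairs | $f$ | $M$ | $S^*$ | Lower bound on $v/c$ |
|---|---|---|---|---|---|
| $S_c=0.2071$, the quantum maximum | Uncorrelated | 0.20 | 33 | 0.0395 | $2.7\times10^7$ |
| $S_c=0.2071$ | Bell-local | 0.73 | 9 | 0.0421 | $7.4\times10^6$ |
| Sweep rate doubled by a linear drift of the paths | Uncorrelated | 0.17 | 15 | 0.0371 | $3.2\times10^7$ |
| $\rho$ doubled [17] | Uncorrelated | 0.155 | 33 | 0.0400 | $1.7\times10^7$ |
| Only $S_{\rm ext}>0$ is used | Uncorrelated | 0.22 | 30 | $-0.0027$ | $2.4\times10^7$ |

Each of these values remains above $5\times10^6c$. With the published parameters and a single-peaked law, the absence of any disappearance of the correlations gives, at 95% confidence,

$$v({\rm CMB})>3.5\times10^7\,c. \tag{14}$$

## 5 Conclusions

The bound (14) is more than 2000 times that of [2], for the same frame and the same effect, and seven times the best earlier value [7]. For arbitrary Bell-local behaviour of the disconnected pairs the gain over [7] is smaller, a factor of about 1.6, and it requires a single-peaked timing law.

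The analysis inherits the loopholes of [7]. Its main additional assumption is that the law of the timing errors is stable over the few seconds of a passage. It uses summary statistics only, and a fit to the raw counts near the times given by (9) should be more sensitive.

Equations (6) and (7) show that neither the localization of the photons nor the rotation of the Earth imposes a final limit. As a projection, take the Cascina values $g\approx0.078$ and $R=1.83\times10^{-7}$, with $N\approx1.6\times10^{10}$ pairs collected in eight days and $\alpha=0.05$. With two-channel analysers, random settings and a compensated random delay, (6) would give about $5\times10^9c$ against all Bell-local behaviours.

## References and notes

[1] P. H. Eberhard, in *Quantum Theory and Pictures of Reality*, ed. W. Schommers (Springer, 1989).

[2] V. Scarani, W. Tittel, H. Zbinden and N. Gisin, Phys. Lett. A **276**, 1 (2000); quant-ph/0007008.

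[3] D. Salart, A. Baas, C. Branciard, N. Gisin and H. Zbinden, Nature **454**, 861 (2008).

[4] B. Cocciaro, S. Faetti and L. Fronzoni, Phys. Lett. A **375**, 379 (2011).

[5] J. Yin et al., Phys. Rev. Lett. **110**, 260407 (2013).

[6] L. Santamaria Amato et al., Sci. Rep. **13**, 8201 (2023).

[7] B. Cocciaro, S. Faetti and L. Fronzoni, Phys. Rev. A **97**, 052124 (2018); arXiv:1802.00423.

[8] J.-D. Bancal, S. Pironio, A. Acín, Y.-C. Liang, V. Scarani and N. Gisin, Nature Phys. **8**, 867 (2012).

[9] T. J. Barnea, J.-D. Bancal, Y.-C. Liang and N. Gisin, Phys. Rev. A **88**, 022123 (2013).

[10] W. Li, M. Hu, D.-L. Deng and V. Scarani, arXiv:2608.05271.

[11] A. C. Elitzur, S. Popescu and D. Rohrlich, Phys. Lett. A **162**, 25 (1992).

[12] L. Lee, J. Lawless and C. Riggall, arXiv:2603.28868.

[13] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963); K. Azuma, Tôhoku Math. J. **19**, 357 (1967). For $N$ variables, each confined to an interval of length one, the sample mean exceeds the average conditional expectation by $\epsilon$ with probability at most $e^{-2N\epsilon^2}$. The same holds for falling below it.

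[14] B. Cocciaro, S. Faetti and L. Fronzoni, arXiv:1702.04697.

[15] J. Kofler, R. Ursin, Č. Brukner and A. Zeilinger, arXiv:0810.4452.

[16] The apparatus parameters and count rates are taken from the text of [7]. The three statistics in (10) are quoted from memory of its results section. They pass the consistency check of Section 4, and the last row of the second table shows what remains if only the sign of $S_{\rm ext}$ is used.

[17] We adopt the published $\rho$ so that our bounds can be compared directly with that of [7]. A larger value may be prudent: we estimate the group-delay difference in 600 m of air, between the edges of the 40 nm filters, at about 0.4 mm. Doubling $\rho$ would roughly halve both our bounds and that of [7].
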